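\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cost}{\operatorname{cost}}
\newcommand{\calP}{\mathcal P}

\title{Highly connected subgraphs with nearly optimal chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C15; Secondary 05C35, 05C40}

\begin{document}

\begin{abstract}
Write $g(k,m)$ for the smallest chromatic number that forces a $(k+1)$-connected subgraph of chromatic number at least $m$. We show that
\[
 g(k,m)\le m+k+\lceil 3k^2/m\rceil
\]
whenever $k\ge1$ and $m\ge2$, and that $g(k,m)\le m+k$ when $m\ge 60k^2$. The latter is within one of the 1987 lower bound $m+k-1$ of Alon, Kleitman, Saks, Seymour, and Thomassen. The best previous upper bound for general $k$ was $\max(m+2k-2,3k+1)$. A short separate argument lowers its second term to $3k$, so the bound $g(k,k+1)\le 3k+1$ conjectured by Thomassen is never tight.
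\end{abstract}

\maketitle

\section{Introduction}

\noindent Given integers $k\ge1$ and $m\ge2$, write $g(k,m)$ for the smallest $n$ such that $\chi(G)\ge n$ forces $G$ to have a $(k+1)$-connected subgraph $H$ with $\chi(H)\ge m$. Graphs are finite and simple, and a graph is $(k+1)$-connected if it has at least $k+2$ vertices and no cutset of size at most $k$. A construction of Alon, Kleitman, Saks, Seymour, and Thomassen~\cite{AKSST} (see also~\cite{Nguyen}) gives
\begin{equation}\label{eq:lower}
 g(k,m)\ge\max(m+k-1,\,2k+1).
\end{equation}

\begin{question}\label{q:exact}
Does equality hold in \eqref{eq:lower} for all $k\ge1$ and $m\ge2$?
\end{question}

\noindent The answer is yes for $k=1$, and also for $k=2$ by a theorem of Bonnet, Feghali, Nguyen, Scott, Seymour, Thomass\'e, and Trotignon~\cite{BFNSSTT}. For general $k$, the upper bounds in~\cite{AKSST} and in the work of Chudnovsky, Penev, Scott, and Trotignon~\cite{CPST} have the form $m+O(k^2)$ when $m$ is large. Penev, Thomass\'e, and Trotignon~\cite{PTT} made the additive term linear:
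\[
 g(k,m)\le\max(m+2k-2,\,2k^2+1).
\]
Later work reduced the second term of this maximum. Gir\~ao and Narayanan~\cite{GN} obtained $g(k-1,k)\le7k+1$, Nguyen~\cite{Nguyen} replaced $2k^2+1$ by $\lceil 49k/16\rceil$, and Polavarapu~\cite{Polavarapu} reached
\begin{equation}\label{eq:previous}
 g(k,m)\le\max(m+2k-2,\,3k+1),
\end{equation}
which contains Thomassen's conjecture~\cite{Thomassen} that $g(k,k+1)\le3k+1$. The term $m+2k-2$ was unchanged throughout, so for large $m$ the difference $g(k,m)-m$ was known only up to a factor of two. We determine it up to an additive error of one.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $m\ge2$ be integers. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g(k,m)\le m+k+\lceil 3k^2/m\rceil$;
\item $g(k,m)\in\{m+k-1,\,m+k\}$ if $m\ge60k^2$;
\item $g(k,m)\le\max(m+2k-2,\,3k)$, and in particular $g(k,k+1)\le3k$.
\end{enumerate}
\end{theorem}

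\noindent Part (i) is stronger than \eqref{eq:previous} as soon as $k\ge4$ and $m\ge 3k^2/(k-3)$. With \eqref{eq:lower}, it gives $g(k,m)=m+(1+o(1))k$ when $k$ and $m/k$ both tend to infinity. Part (iii) implies \eqref{eq:previous} and is stronger for $m\le k+2$.

\subsection*{Proof strategy}
We suppose that every $(k+1)$-connected subgraph of $G$ is $c$-colorable, and color $G$ by splitting it repeatedly along cutsets of size at most $k$. The template method of~\cite{CPST,GN,Nguyen} colors one side and hands the whole cutset, precolored, to the other. Up to $2k-1$ precolored vertices can accumulate in one piece. Nguyen~\cite[Section~4]{Nguyen} observed that a piece with that many can require $c+2k-2$ colors, which makes $m+2k-2$ the limit of that method.

\medskip\noindent We keep templates, but divide each cutset between its two sides. A vertex is colored to suit the side that owns it, and is \emph{foreign} to the other side. Only foreign vertices cost a whole extra color. If a piece has $k$ foreign vertices and its cutset creates $k$ more, then the two sides can be given $k$ each. The difficulty is that each side now depends on colors chosen by the other. We break this circularity by deciding which vertices will share a color before any color is chosen. The procedure creates forbidden colors, and parts (i) and (ii) come from two ways of bounding their number.

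\subsection*{Organization}
Section~\ref{sec:lists} proves a coloring lemma for graphs with few forbidden colors and deduces part (iii). Section~\ref{sec:frames} sets up the induction, and Section~\ref{sec:divide} gives the two rules for dividing a cutset. Section~\ref{sec:proof} assembles the proof of Theorem~\ref{thm:main}. The only outside result used for the upper bounds is Theorem~\ref{thm:nguyen}.

\section{Templates and forbidden colors}\label{sec:lists}

\noindent Let $C$ be a finite set of colors, and suppose that some vertices $v$ carry sets $F(v)\subseteq C$ of forbidden colors. A coloring \emph{avoids} $F$ if no such $v$ receives a color from $F(v)$. For a set $P$ of such vertices, put
\[
 F(P)=\bigcup_{v\in P}F(v),\qquad w(P)=\sum_{v\in P}|F(v)|.
\]
Whenever we pass to a subset of $C$, we intersect the forbidden sets with that subset.

\medskip\noindent The next lemma takes the place of the chromatic analysis in~\cite{Nguyen,Polavarapu}. As in those papers, we give distinct colors to stable pieces. Merging pieces that have a common permitted color is a familiar step in work on Ohba's conjecture; see~\cite{NRW}.

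\begin{lemma}[Few forbidden colors]\label{lem:list}
Let $n\ge1$ and $t\ge0$ be integers, let $H$ be $n$-colorable, and let $|C|\ge n+t$. If $|F(v)|<n$ for every vertex $v$ and $w(V(H))<(t+1)n$, then $H$ has a proper $C$-coloring that avoids $F$.
\end{lemma}

\begin{proof}
We use induction on $t$, and may assume $|C|=n+t$. Partition $V(H)$ into $n$ possibly empty stable sets, called classes. Call a nonempty set $P$ \emph{feasible} if it lies in one class and $F(P)\ne C$. If some feasible $P$ has $w(P)\ge n$, then $t\ge1$. In that case give $P$ a color outside $F(P)$, delete $P$ and that color, and apply induction. So assume that every feasible $P$ has $w(P)<n$.

Single vertices are feasible. Partition $V(H)$ into as few feasible sets $P_1,\dots,P_p$ as possible, numbered so that $|F(P_1)|\ge\dots\ge|F(P_p)|$. If $|F(P_j)|\le|C|-j$ for every $j$, then we can greedily give these sets distinct permitted colors. Otherwise take the least $j$ for which the inequality fails, and put $x=n+t+1-j$. The minimality of $j$ gives $x\ge0$. Also $|F(P_i)|\ge x$ for all $i\le j$, and so $x<n$.

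If $x\ge t+1$, then
\[
 w(V(H))\ge jx=(t+1)n+(x-t-1)(n-x)\ge(t+1)n,
\]
a contradiction. Hence $x\le t$.

We claim that a class $A$ containing exactly $e+1\ge1$ of the sets $P_1,\dots,P_j$ has $w(A)\ge x+en$. This is clear for $e=0$. Suppose $e\ge1$. No color is permitted on two of these $e+1$ sets, since their union would then be feasible. Thus every color is forbidden on at least $e$ of them, and $w(A)\ge e(n+t)\ge x+en$. Summing over the $r\le n$ classes that contain any of $P_1,\dots,P_j$, we get
\[
 w(V(H))\ge rx+(j-r)n\ge jn-n(n-x)=(t+1)n,
\]
again a contradiction.
\end{proof}

To prove part (iii), we combine this lemma with the connectivity half of Nguyen's argument. In his terminology, the graph $H$ below is minimally inextensible and $(S,\varphi,F)$ is a good template on it.

\begin{theorem}[{Nguyen~\cite[Lemmas~3.1 and~3.2]{Nguyen}}]\label{thm:nguyen}
Suppose that $\chi(G)>|C|\ge3k-1$. Then there are a $(k+1)$-connected induced subgraph $H$ of $G$, a set $S\subseteq V(H)$, a proper $C$-coloring $\varphi$ of $H[S]$, and sets $F(v)\subseteq C$ of size at most $k-1$ for $v\in V(H)\setminus S$, such that
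\[
 k|S|+w(V(H)\setminus S)<2k^2
\]
and no proper $C$-coloring of $H$ extends $\varphi$ and avoids $F$.
\end{theorem}

\begin{theorem}[The bound $3k$]\label{thm:3k}
We have $g(k,m)\le\max(m+2k-2,3k)$ for all $k\ge1$ and $m\ge2$.
\end{theorem}

\begin{proof}
Put $c=\max(m-1,k+1)$ and $|C|=c+2k-2$, so that $|C|+1$ is the claimed bound. Let $\chi(G)>|C|$, and take $H,S,\varphi,F$ from Theorem~\ref{thm:nguyen}. It suffices to show that $\chi(H)>c$. Suppose instead that $V(H)$ is partitioned into $c$ stable classes. Put $t=2k-1-|S|\ge0$ and $C'=C\setminus\varphi(S)$. Then
\[
 w(V(H)\setminus S)<(t+1)k,\qquad |C'|\ge c-1+t.
\]
In each of three cases we extend $\varphi$ to $H$ avoiding $F$, which is a contradiction.

If $\varphi$ is not injective, then $|C'|\ge c+t$, and Lemma~\ref{lem:list} with $n=c$ colors $H-S$ from $C'$.

Suppose next that $\varphi$ is injective and that some $u\in S$, with class $A$, satisfies $\varphi(u)\notin F(A\setminus S)$. Give $A\setminus S$ the color $\varphi(u)$. Lemma~\ref{lem:list} with $n=c-1\ge k$ then colors $H-(S\cup A)$ from $C'$.

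In the remaining case, each of the $|S|$ colors in $\varphi(S)$ belongs to some forbidden set. After restriction to $C'$, the forbidden sets therefore have total size less than
\[
 (t+1)k-|S|=t(k+1)-(k-1)\le tc.
\]
Hence $t\ge1$, and Lemma~\ref{lem:list} with parameters $c$ and $t-1$ colors $H-S$ from $C'$.
\end{proof}

\section{Reduction to solvable frames}\label{sec:frames}

\noindent We now separate the shape of a template from its colors. The shape, which we call a frame, records which vertices are precolored and how many colors may be forbidden at each vertex. Throughout this section, fix a graph $G$, a finite set $C$ of colors, and integers $k\ge1$ and $\Lambda\ge0$.

\begin{definition}[Frame]
A \emph{frame} is a tuple $\Phi=(U,X,S,\omega)$, where $X$ and $S$ are disjoint subsets of $U\subseteq V(G)$, and $\omega$ assigns a nonnegative integer \emph{weight} to each vertex of $U\setminus X$. The vertices of $X$ are \emph{foreign} and those of $S$ are \emph{marked}. We write $\omega(P)=\sum_{v\in P}\omega(v)$.

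A \emph{cell partition} of $\Phi$ is a partition $\calP$ of $U\setminus X$ into stable sets, called \emph{cells}, each of weight at most $\Lambda$. A cell is \emph{reserved} if it meets $S$.
\end{definition}

\begin{definition}[Template and plan]
A \emph{template} for $(\Phi,\calP)$ is a pair $(\varphi,F)$. Here $F(v)\subseteq C$ and $|F(v)|\le\omega(v)$ for each $v\in U\setminus X$, and $\varphi$ assigns colors from $C$ to $X$ and to all vertices of the reserved cells, subject to the following conditions.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The coloring $\varphi$ is proper on $G[X]$.
\item Each reserved cell $P$ is monochromatic. Its color is not in $F(P)$, and $\varphi$ gives that color to no vertex outside $P$.
\end{enumerate}
We call $\calP$ a \emph{plan} if, for every template $(\varphi,F)$, the coloring $\varphi$ extends to a proper $C$-coloring of $G[U]$ that avoids $F$. A frame is \emph{solvable} if it has a plan.
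\end{definition}

\noindent Thus the partition is chosen first and must work for every template. Since cells are stable, (T1) and (T2) make $\varphi$ proper on its whole domain. If the \emph{empty frame} $(V(G),\varnothing,\varnothing,0)$ is solvable, then $\chi(G)\le|C|$.

\begin{lemma}[Marking]\label{lem:mark}
Let $\Phi=(U,X,S,\omega)$ and $\Phi'=(U,X,S',\omega')$ be frames with $S\subseteq S'$ and $\omega\le\omega'$. Suppose that $|X|+|S'|+\Lambda\le|C|$. If $\Phi'$ is solvable, then so is $\Phi$.
\end{lemma}

\begin{proof}
A plan $\calP$ for $\Phi'$ is a cell partition of $\Phi$. Given a template for $(\Phi,\calP)$, color the cells that meet $S'$ but not $S$, one at a time. When we reach a cell $P$, at most $|X|+|S'|-1$ colors are in use and $|F(P)|\le\Lambda$, so there is an unused color outside $F(P)$. The result is a template for $(\Phi',\calP)$, and hence it extends.
\end{proof}

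A \emph{separation} of $U\subseteq V(G)$ is a pair $(U_1,U_2)$ of proper subsets of $U$ such that $U_1\cup U_2=U$, $|U_1\cap U_2|\le k$, and no edge joins $U_1\setminus U_2$ to $U_2\setminus U_1$. In the next lemma, $Z$ is the part of the cutset owned by the second side.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Phi=(U,X,S,\omega)$ be a frame and $(U_1,U_2)$ a separation of $U$. Put $Y=U_1\cap U_2$ and $I=U_2\setminus U_1$. Let $Z\subseteq S\cap Y$, put $s=|(X\cup S)\cap I|+|Z|$, and define
\begin{align*}
 \Phi_1&=\bigl(U_1,\ (X\cap U_1)\cup Z,\ (S\cap U_1)\setminus Z,\ \omega_1\bigr),\\
 \Phi_2&=\bigl(U_2,\ (X\cap I)\cup(Y\setminus Z),\ (S\cap I)\cup Z,\ \omega_2\bigr).
\end{align*}
Here $\omega_1$ and $\omega_2$ agree with $\omega$, except that $\omega_1=\omega+s$ on $Y\setminus(X\cup S)$. If $\Phi_1$ and $\Phi_2$ are solvable, then so is $\Phi$.
\end{lemma}

\begin{proof}
Let $\calP_i$ be a plan for $\Phi_i$. The sets $U_1\setminus(X\cup Z)$ and $(I\setminus X)\cup Z$ partition $U\setminus X$, so $\calP=\calP_1\cup\calP_2$ is a cell partition of $\Phi$. A cell of $\calP_i$ is reserved in $\Phi$ exactly when it is reserved in $\Phi_i$.

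Let $(\varphi,F)$ be a template for $(\Phi,\calP)$. Let $D$ be the set of colors that $\varphi$ uses on $X\cap I$ or on the reserved cells of $\calP_2$. Then $|D|\le s$, and by (T2) no reserved cell of $\calP_1$ has its color in $D$. Define $F_1$ from $F$ by adding $D$ to the forbidden set of each vertex of $Y\setminus(X\cup S)$. The appropriate restrictions of $\varphi$ and $F_1$ form a template for $(\Phi_1,\calP_1)$. Extend it to a proper coloring $\varphi_1$ of $G[U_1]$. Then $\varphi_1=\varphi$ on $(X\cap U_1)\cup Z$, and
\begin{equation}\label{eq:avoidD}
 \varphi_1(v)\notin D\qquad\text{for all }v\in Y\setminus(X\cup Z).
\end{equation}
Indeed, if such a vertex is unmarked then $D\subseteq F_1(v)$, and if it is marked then it lies in a reserved cell of $\calP_1$.

Now use $\varphi_1$ on $Y\setminus Z$, and use $\varphi$ on $X\cap I$ and on the reserved cells of $\calP_2$. We check that, with the restriction of $F$, this is a template for $(\Phi_2,\calP_2)$. An edge between foreign vertices of $\Phi_2$ has both ends in $Y$, or has both ends in $X$, or joins $X\cap I$ to $Y\setminus(X\cup Z)$. Its ends have different colors in each case, the last by \eqref{eq:avoidD}. This gives (T1). The color of a reserved cell of $\calP_2$ lies in $D$, so (T2) follows from \eqref{eq:avoidD} and from (T2) for $\varphi$.

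Extend this template to a proper coloring $\varphi_2$ of $G[U_2]$. The colorings $\varphi_1$ and $\varphi_2$ agree on $Y$. Their union is a proper coloring of $G[U]$ that extends $\varphi$ and avoids $F$.
\end{proof}

\section{Dividing the cutset}\label{sec:divide}

\subsection*{Standing assumptions}
In both proofs of this section, $c=m-1\ge k+1$, and $G$ is a graph all of whose $(k+1)$-connected subgraphs are $c$-colorable. To prove $g(k,m)\le|C|+1$, it suffices to show that the empty frame of every such $G$ is solvable. If $\chi(G[U])>c$, then $G[U]$ has at least $k+2$ vertices and is not $(k+1)$-connected, so $U$ has a separation.

\medskip\noindent The first rule charges foreign vertices and forbidden colors to a common budget, with a much higher price on the former. The set $Z$ is chosen so that both sides stay within the budget.

\begin{theorem}[Balancing the two sides]\label{thm:balance}
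Let $k,m,t$ be integers with $1\le t\le k-2$ and $m\ge 2k^2/t+2k-t$. Then $g(k,m)\le m+k+t$.
\end{theorem}

\begin{proof}
The hypotheses give $m\ge3k$, so $c\ge k+1$. Set
\[
 |C|=c+k+t,\qquad L=\left\lceil\frac{k(k-1)}{t}\right\rceil,\qquad \Lambda=L+k-1,\qquad B=kL+k^2+L-k-1.
\]
Then $L>k$, and so $B\ge kL+k^2$. Since $k(k-1)\le tL$, we have
\begin{equation}\label{eq:BL}
 B<(k+t+1)L.
\end{equation}
Since $L-1<k(k-1)/t$, we also have
\begin{equation}\label{eq:Bk}
 \frac Bk+k+\Lambda=3k+\frac{(L-1)(2k+1)}{k}<3k+\frac{2k^2-k-1}{t}<3k+\frac{2k^2}{t}-1\le|C|.
\end{equation}

Call a frame $\Phi=(U,X,S,\omega)$ \emph{normal} if $\omega\le k$ everywhere and $\omega=k$ on $S$. For $A\subseteq U$ put
\[
 \cost(A)=L|A\cap X|+\omega(A\setminus X),
\]
and put $\cost(\Phi)=\cost(U)$. We prove by induction on $|U|$ that every normal frame of cost at most $B$ is solvable; this includes the empty frame. Such a frame has $|X|+|S|\le B/k$. By \eqref{eq:Bk}, Lemma~\ref{lem:mark} therefore allows us to mark up to $k$ more vertices and raise their weights.

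\medskip\noindent\textit{The $c$-colorable case.}
Suppose that $\chi(G[U])\le c$, and partition $U\setminus X$ into $c$ possibly empty stable classes. List each class with its marked vertices first. Cut the list into consecutive cells, closing a cell as soon as its weight reaches $L$ or the list ends. Each cell has weight at most $\Lambda$, and only the last cell of a class can have weight less than $L$. In each class the reserved cells come first.

Consider any template for this partition. Let $r$ be the number of reserved cells, let $R$ be their union, and put $Q=U\setminus(X\cup R)$. Let $n_0$ be the number of classes that meet $Q$, and put $t'=\lfloor\omega(Q)/L\rfloor$. The set $C'$ of unused colors has size at least $|C|-|X|-r$.

A class with a reserved cell of weight less than $L$ is disjoint from $Q$. Hence $r\le\omega(R)/L+c-n_0$, and so
\[
 |X|+r+t'-(c-n_0)\le B/L.
\]
The left side is an integer, and is thus at most $k+t$ by \eqref{eq:BL}. This gives $|C'|\ge n_0+t'$. Each reserved cell has weight at least $k$, so also $|X|+r+t'\le B/k$, and \eqref{eq:Bk} gives $|C'|\ge L+t'$. Put $n=\max(n_0,L)$. Forbidden sets have size at most $k<n$, and $w(Q)\le\omega(Q)<(t'+1)n$. Lemma~\ref{lem:list} now colors $G[Q]$ from $C'$, so the partition is a plan.

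\medskip\noindent We may now take a separation $(U_1,U_2)$ of $U$, with $Y$ and $I$ as in Lemma~\ref{lem:glue}. Put
\[
 b_1=\cost(U_1\setminus Y),\qquad b_2=\cost(I),\qquad x=|Y\cap X|,\qquad y=|Y\setminus X|.
\]
Then $b_1+b_2+Lx\le B$, and by symmetry we may assume $b_2\le b_1$.

\medskip\noindent\textit{The case $b_2+L|Y|\le B$.}
Here the second side can accept all of $Y$ as foreign, as in the earlier template arguments. Put $s=|(X\cup S)\cap I|$, so that $ks\le b_2$. Mark every $v\in Y\setminus X$ with $\omega(v)+s>k$ and set its weight to $k$. Then form the frames of Lemma~\ref{lem:glue} with $Z=\varnothing$. Both are normal. In passing from $\Phi$ to $\Phi_1$, each vertex of $Y\setminus X$ gains weight at most $s$. Therefore
\[
 \cost(\Phi_1)\le\cost(\Phi)-b_2+ks\le B,\qquad \cost(\Phi_2)=b_2+L|Y|\le B.
\]

\medskip\noindent\textit{The case $b_2+L|Y|>B$.}
Mark all of $Y\setminus X$ and set its weights to $k$. For every $Z\subseteq Y\setminus X$, the frames of Lemma~\ref{lem:glue} are normal and satisfy
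\[
 \cost(\Phi_1)=b_1+Lx+ky+(L-k)|Z|,\qquad \cost(\Phi_2)=b_2+L|Y|-(L-k)|Z|.
\]
These two costs sum to at most $B+kL+k^2$. For $Z=Y\setminus X$ we have
\[
 \cost(\Phi_2)=b_2+Lx+ky\le\tfrac12(B+Lx+2ky)\le B,
\]
because $Lx+2ky\le(L+k)k\le B$. Choose a smallest $Z$ for which $\cost(\Phi_2)\le B$. It is nonempty by the hypothesis of this case, so $\cost(\Phi_2)\ge B-(L-k)+1$. Consequently
\[
 \cost(\Phi_1)\le kL+k^2+L-k-1=B.
\]

\medskip\noindent In both cases $\Phi_1$ and $\Phi_2$ are solvable by induction, and Lemmas~\ref{lem:glue} and~\ref{lem:mark} show that $\Phi$ is solvable.
\end{proof}

With only $c+k$ colors, we must keep at most $k$ foreign vertices on each side and cannot trade them for weight. Repeated use of Lemma~\ref{lem:glue} could then add weight without limit. The second rule prevents this by looking ahead: it puts into $Z$ the cutset vertices that survive longest on the first side.

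\begin{theorem}[Looking ahead]\label{thm:lookahead}
If $k\ge1$ and $m\ge60k^2$, then $g(k,m)\le m+k$.
\end{theorem}

\begin{proof}
Set $|C|=c+k$ and $\Lambda=54k^2$. Since $c\ge54k^2+5k$, Lemma~\ref{lem:mark} applies whenever $|X|\le k$ and $|S'|\le5k$.

In a frame $(U,X,S,\omega)$, define the \emph{load} of a vertex $v$ to be $0$ if $v\in X$, to be $6k$ if $v\in S$, and to be $\omega(v)$ otherwise. Call the frame \emph{tame} if $|X|\le k$, all weights are at most $12k$, and the total load is at most $24k^2$. A tame frame has $|S|\le4k$, and the empty frame is tame. We prove by induction on $|U|$ that every tame frame $\Phi=(U,X,S,\omega)$ is solvable.

Marking all vertices of weight at least $6k$ preserves tameness. By Lemma~\ref{lem:mark}, we may therefore assume that $\omega<6k$ on $U\setminus(X\cup S)$. From now on $\mu(A)$ denotes the total load of a set $A$ in this fixed frame $\Phi$.

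\medskip\noindent\textit{A chain of separations.}
Put $U^1=U$. As long as $\chi(G[U^i])>c$, choose a separation $(U^{i+1},V^i)$ of $U^i$, and put
\[
 Y_i=U^{i+1}\cap V^i,\qquad I_i=V^i\setminus U^{i+1}.
\]
We name the two sides so that $\mu(I_i)\le12k^2$. The process ends with a set $U^p$ such that $\chi(G[U^p])\le c$. The \emph{rank} of $v\in U$ is the largest $i$ with $v\in U^i$.

\medskip\noindent\textit{The frames along the chain.}
Start with $\Phi^1=\Phi$. Given $\Phi^i=(U^i,X^i,S^i,\omega^i)$ with $i<p$, put $a_i=|X^i\cap I_i|$. Let $Z_i$ consist of $\min(a_i,|Y_i\setminus X^i|)$ vertices of highest rank in $Y_i\setminus X^i$, breaking ties arbitrarily. Mark $Z_i$ without changing any weight, and form the two frames of Lemma~\ref{lem:glue} with $Z=Z_i$. Call them $\Phi^{i+1}$, on $U^{i+1}$, and $\Psi^i$, on $V^i$. Then
\[
 X^{i+1}=(X^i\setminus I_i)\cup Z_i,\qquad S^{i+1}=(S\cap U^{i+1})\setminus X^{i+1}.
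\]
Thus $|X^i|\le k$ and $|S^i\cup Z_i|\le5k$ at every step, so each marking is allowed. By Lemmas~\ref{lem:mark} and~\ref{lem:glue}, it suffices to show that $\Psi^1,\dots,\Psi^{p-1}$ and $\Phi^p$ are solvable.

\medskip\noindent\textit{The added weight.}
Step $i$ changes weights only on $R_i=Y_i\setminus(X^i\cup S^i\cup Z_i)$. This set has at most $k$ vertices and is disjoint from $S$. Each of its vertices gains the same amount $s_i$, where
\[
 s_i\le2a_i+|S\cap I_i|.
\]
Fix $j\le p$, and let $J$ be the set of $i<j$ for which $R_i$ meets $U^j$. If $i\in J$, then some vertex of $Y_i\setminus X^i$ of rank at least $j$ was left out of $Z_i$. Hence $|Z_i|=a_i$ and $Z_i\subseteq U^j$. A foreign vertex stays foreign for as long as it remains in the chain, and $Z_i\cap X^i=\varnothing$. So the sets $Z_i$ with $i\in J$ are pairwise disjoint subsets of $X^j$. As the sets $I_i$ are also pairwise disjoint,
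\[
 \sum_{i\in J}s_i\le2|X^j|+|S|\le6k.
\]
The weights on $S$ never change, and all other weights start below $6k$. It follows that
\begin{equation}\label{eq:added}
 \omega^j\le12k\qquad\text{and}\qquad\sum_{v\in U^j\setminus X^j}\bigl(\omega^j(v)-\omega(v)\bigr)\le6k^2,
\end{equation}
where every term of the sum is nonnegative.

\medskip\noindent\textit{The side frames.}
The foreign set of $\Psi^i$ is $(X^i\cap I_i)\cup(Y_i\setminus Z_i)$. It has size $|Y_i|$ if $|Z_i|=a_i$, and is contained in $X^i$ otherwise, so it has at most $k$ vertices. By \eqref{eq:added} with $j=i$, the weights of $\Psi^i$ are at most $12k$, and its total load is at most
\[
 \mu(I_i)+6k^2+6k|Z_i|\le24k^2.
\]
Thus $\Psi^i$ is tame. Since $|V^i|<|U|$, it is solvable by induction.

\medskip\noindent\textit{The last frame.}
In $\Phi$, the weight of each non-foreign vertex is at most twice its load. By \eqref{eq:added}, the total weight of $\Phi^p$ is therefore at most $48k^2+6k^2=\Lambda$. So the color classes of a $c$-coloring of $G[U^p\setminus X^p]$ form a cell partition, with $r\le4k$ reserved cells. Any template for it leaves at least $|C|-k-r=c-r$ colors unused. The uncolored vertices induce a $(c-r)$-colorable graph, and their forbidden sets have total size at most $\Lambda<c-r$. Lemma~\ref{lem:list} with $n=c-r$ and $t=0$ completes the coloring from the unused colors. Hence $\Phi^p$ is solvable.
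\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) is Theorem~\ref{thm:3k}, and part (ii) follows from Theorem~\ref{thm:lookahead} and \eqref{eq:lower}. For part (i), put $t=\lceil3k^2/m\rceil\ge1$. If $t\le k-2$, then
\[
 m\ge\frac{2k^2}{t}+\frac{k^2}{t}\ge\frac{2k^2}{t}+2k-t,
\]
and Theorem~\ref{thm:balance} gives $g(k,m)\le m+k+t$. If $t>k-2$, then $m+k+t>m+2k-2$, and also $m+k+t\ge k+2\sqrt{mt}>3k$. In this case the bound follows from Theorem~\ref{thm:3k}.
\end{proof}

\begin{remark}
We have not settled Question~\ref{q:exact}. For $m\ge60k^2$ one color remains. To save it within our argument, each $c$-colorable piece with $k$ differently colored foreign vertices would have to reuse one of their colors. Condition \textup{(T2)} does not allow this on reserved cells, and the proof of Lemma~\ref{lem:glue} depends on that condition. For $m$ close to $k$ the gap is still linear: we have $2k+1\le g(k,k+1)\le3k$, and for $k+3\le m\le3k$ our upper bound coincides with \eqref{eq:previous}.
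\end{remark}

\end{document}
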